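\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\sM}{\mathscr M}
\newcommand{\sa}{\mathsf a}\newcommand{\sv}{\mathsf v}
\newcommand{\sr}{\mathsf r}\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
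\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Local limit of the focusing discrete NLS\\ for all powers and all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gibbs measure of the focusing discrete nonlinear Schr\"odinger equation on a torus of dimension $d\ge3$. Krishnan and Ray described its local limit for powers $p>4$ away from the critical curve. In the solitonic phase their description holds along subsequences and allows a random mass. We prove that the local limit exists for every $p>2$, every temperature and every coupling, and we identify it. It is always a Gaussian free field with a deterministic mass, plus a random constant in the condensed phase. The power $p=4$ is a threshold in two ways. On the critical curve the solitonic phase is selected if $p\ge4$, and the dispersive phase if $p<4$. The random constant is uniform on a disc if $p>4$, has an explicit non-uniform density if $p=4$, and is uniform on a circle if $p<4$.
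\end{abstract}

\section{Introduction and main results}

A typical sample from the Gibbs measure of the focusing nonlinear Schr\"odinger equation (\textbf{NLS}) is expected to consist of a Gaussian background and, at strong coupling, a soliton. An observer at a fixed site sees only the background. This article determines that background for the lattice model of Dey, Kirkpatrick and Krishnan \cite{DKK}.

Let $d\ge3$, $\bT_n^d=(\bZ/n\bZ)^d$ and $N=n^d$. Given $p>2$ and $\theta,\nu>0$, the \textbf{focusing NLS field} $\Psi_N^{\nu,\theta}:\bT_n^d\to\bC$ has density proportional to
\[
\exp\Big[\theta\Big(\frac2p\Big(\frac\nu N\Big)^{\frac{p-2}2}\|\psi\|_p^p-\|\nabla\psi\|_2^2\Big)\Big]\mathbf 1_{\|\psi\|_2^2\le N},
\]
where $\|\nabla\psi\|_2^2$ is the sum of $|\psi(x)-\psi(y)|^2$ over the edges $xy$. Local convergence means convergence in law on every finite set of sites.

For $m\ge0$ let $G_m$ be the Green's function of $-\Delta+m$ on $\bZ^d$. Let $\Phi_m$ be the complex Gaussian free field (\textbf{GFF}) with covariance $G_m$. With $\lambda(k)=4\sum_i\sin^2(\pi k_i)$, put
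\[
L(m)=\int_{[0,1]^d}\log(\lambda(k)+m)\,dk,\qquad K(m)=L'(m)=G_m(0),\qquad C_d=K(0).
\]
Let $m(b)$ be the solution of $K(m)=b$ if $0<b<C_d$, and let $m(b)=0$ if $b\ge C_d$. Define
\[
W(b)=\max_{m\ge0}\,(L(m)-mb),\qquad \cH(u)=\|\nabla u\|_2^2-\frac2p\|u\|_p^p,\qquad I(P)=\inf_{\|u\|_2^2=P}\cH(u),
\]
where $u\in\ell^2(\bZ^d)$. The maximum is attained at $m(b)$, and $W$ is $C^1$ with $W'(b)=-m(b)$. The free energy of a state that puts a fraction $a$ of the mass into a soliton is \cite{DKK}
\[
F(a)=W(\theta(1-a))+\frac\theta\nu I(\nu a),\qquad 0\le a<1 .
\]
Let $F_{\min}$ be its minimum and $\sM=\sM(\theta,\nu)$ its set of minimizers. Set
\[
\nu_c(\theta)=\sup\{\nu:0\in\sM(\theta,\nu)\}\quad(\sup\emptyset=0),\qquad \rho=(1-C_d/\theta)_+ .
\]
We call $(\theta,\nu)$ \textbf{dispersive} if $\nu<\nu_c$, or if $\nu=\nu_c$ and $p<4$. Otherwise we call it \textbf{solitonic}.

\begin{thm}\label{thm:main}
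Let $d\ge3$, $p>2$ and $\theta,\nu>0$. Then $\Psi_N^{\nu,\theta}$ converges locally as $N\to\infty$, and the limit is as follows.
\begin{enumerate}[a.]
\item If $(\theta,\nu)$ is dispersive and $\theta\le C_d$, it is $\theta^{-1/2}\Phi_{m(\theta)}$.
\item If $(\theta,\nu)$ is dispersive and $\theta>C_d$, which forces $p\ge2+4/d$, it is $\theta^{-1/2}\Phi_0+U\mathbf1$ with $U\in\bC$ independent of $\Phi_0$. Moreover:
\begin{itemize}
\item if $p>4$, then $U$ is uniform on the disc $|U|^2\le\rho$;
\item if $p=4$, its density on this disc is proportional to $\exp\big(\frac{\nu\theta}2|U|^4+2\nu C_d|U|^2\big)$;
\item if $p<4$, then $U$ is uniform on the circle $|U|^2=\rho$.
\end{itemize}
\item If $(\theta,\nu)$ is solitonic, it is $\theta^{-1/2}\Phi_M$ with the deterministic mass
\[
M=m(\theta(1-a_*))>m(\theta),\qquad a_*=\min\big(\sM\cap(\rho,1)\big).
\]
\end{enumerate}
\end{thm}

Krishnan and Ray \cite[Theorem 1.1]{KR} proved items a.\ and b.\ for $p>4$ and $\nu<\nu_c$. For $p>4$ and $\nu>\nu_c$ they proved that subsequential limits are mixtures of massive fields. They ask whether the mixture is trivial, what happens at $\nu=\nu_c$, and what happens for $p\le4$ \cite[Section 7, items 1, 2, 4]{KR}. Theorem \ref{thm:main} answers these questions about the local limit. In particular there is no mixture at $(C_d,\nu_c(C_d))$, where \cite{KR} suggests that one may occur. The inequality between $M$ and $m(\theta)$ is printed the other way in \cite{KR}. Their equation for $M$ agrees with ours, and gives $M>m(\theta)$ because $K$ is decreasing.

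For $p\ge4$ we use the following uniqueness theorem. It confirms, for these powers, a prediction made in both \cite{DKK} and \cite{KR}.

\begin{thm}\label{thm:unique}
Let $d\ge3$, $p\ge4$ and $\nu\ge\nu_c(\theta)$. Then $\sM\cap(\rho,1)$ consists of exactly one point.
\end{thm}

\subsection{Heuristics behind the threshold $p=4$}
Suppose that $F$ has several minimizers. Two corrections can break the tie. First, a soliton can sit at any of $N$ sites, which gains $\log N$ in the log partition function. Second, the nonlinear term evaluated on the background is of order $N^{2-p/2}$, and it grows with the share of the mass left in the background. For $p\ge4$ the first correction wins and favours the soliton. For $p<4$ the second wins and favours the smallest soliton, so no uniqueness statement for $F$ is needed. The second correction also tilts the law of $U$ towards the boundary of the disc.

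\subsection{Earlier work}
Chatterjee and Kirkpatrick \cite{CK} and Chatterjee \cite{Ch} studied discrete NLS ensembles in other scalings. The present scaling, the functional $F$ and the critical curve come from \cite{DKK}. That paper and \cite{KR} condition on the set where the field is large, and compare the rest with a GFF whose mass makes the constraint typical. We use both ideas. We refer to \cite{KR} for the history of the spherical model, which is the case $\nu=0$.

In the one-dimensional continuum, Tolomeo and Weber \cite{TW} found the analogous critical scaling. Forlano, H\"ofer and Tolomeo \cite{FHT} recently identified the local limit on both sides of the critical coupling, leaving the critical value open; see also \cite{FOOT}. These works use the Bou\'e--Dupuis formula, and \cite{FHT} also works with relative entropy bounds and Gaussian couplings. We use Talagrand's transportation inequality in a similar role. Augeri \cite{Au} used it in this way for mean-field upper bounds.

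\subsection{Outline of the proof}
Sections \ref{sec:gff} and \ref{sec:land} collect facts on the GFF and on $F$. Section \ref{sec:Z} shows that the local limit is determined by the fraction of the mass carried by large values, and computes the two corrections above. Section \ref{sec:proof} compares them and then treats the constant $U$. At $p=2+4/d$ one must also rule out a condensate that varies on the scale of the torus. This uses a Gagliardo--Nirenberg inequality with an explicit constant. Section \ref{sec:unique} proves Theorem \ref{thm:unique} by showing that the soliton is close to a single site, as in the anti-continuum limit of MacKay and Aubry \cite{MA}. It is deterministic and relies only on Section \ref{sec:land}.

\subsection{Summary of notations}
We write $\|\cdot\|=\|\cdot\|_2$, $Q_m(u)=\|\nabla u\|^2+m\|u\|^2$ and
\[
q=\frac p2,\qquad p_*=2+\frac4d,\qquad \beta=\frac{\theta N}\nu,\qquad \kappa=\frac{\beta^{1-q}}q,\qquad s_N=\kappa N\asymp N^{2-q}.
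\]
We work with $\varphi=\sqrt\theta\,\Psi_N^{\nu,\theta}$. Its law is $Z(\cdot)/Z$, where
\[
Z(E)=\pi^{-N}\int_E e^{T(\varphi)-\|\nabla\varphi\|^2}\mathbf1_{\|\varphi\|^2\le\theta N}\,d\varphi,\qquad T(\varphi)=\kappa\|\varphi\|_p^p,\qquad Z=Z(\bC^N).
\]
Note that $\|\nabla h\|^2-T(h)=\beta\cH(h/\sqrt\beta)$, and that $T(\varphi)\le CN$ when $\|\varphi\|^2\le\theta N$. With $\xi$ a standard complex Gaussian, put
\[
V(s)=\bE|\sqrt s+\sqrt{C_d}\,\xi|^p,\qquad
\sv(b)=\begin{cases}b^q\,\bE|\xi|^p,&b\le C_d,\\ V(b-C_d),&b\ge C_d.\end{cases}
\]
Both functions are continuous and strictly increasing. Positive constants $c,C$ do not depend on $N$. An event has \textbf{overwhelming probability} if its complement has probability $O(N^{-j})$ for every $j$.

\section{GFF preliminaries}\label{sec:gff}

For $m>0$ let $\Phi_{N,m}$ be the field on $\bT_n^d$ with density proportional to $e^{-Q_m}$. Let $\Phi^\circ_{N,m}$ be its zero-average part, which is also defined for $m=0$. Put $L_n(m)=N^{-1}\log\det(-\Delta+m)$ and $K_n=L_n'$. The method of images gives $0\le K_n(m)-K(m)\le m^{-1}(1+m/2d)^{-n}$. Integrating from $m$ to $\infty$, we get
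\begin{equation}\label{eq:det}
0\le K_n-K\le Ce^{-cn},\qquad 0\le L-L_n\le Ce^{-cn}.
\end{equation}
The lower bounds hold for all $m>0$, and the upper bounds hold uniformly for $m\ge m_0>0$. By Chinta, Jorgenson and Karlsson \cite{CJK}, the product $D_n$ of the nonzero eigenvalues of $-\Delta$ satisfies
\begin{equation}\label{eq:cjk}
\log D_n=NL(0)+2\log n+O(1).
\end{equation}
Splitting $\varphi$ into its average $z$ and its zero-average part gives, with $\Phi=\Phi^\circ_{N,0}$,
\begin{equation}\label{eq:zero}
Z(E)=\frac N{\pi D_n}\int_{|z|^2\le\theta}\bE\big[e^{T(z+\Phi)};\ z+\Phi\in E,\ \|z+\Phi\|^2\le\theta N\big]\,dz .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $m_N\to m\in[0,\infty)$ and $\Phi=\Phi^\circ_{N,m_N}$. Then $\Phi$ converges locally to $\Phi_m$. For $\delta>0$ and Lipschitz $f:\bC\to\bR$, with overwhelming probability,
\[
\|\Phi\|_\infty\le\log N,\qquad \Big|\frac{\|\Phi\|^2}N-K(m)\Big|\le\delta,\qquad \Big|\frac1N\sum_xf(\Phi(x))-\bE f(\sqrt{K(m)}\,\xi)\Big|\le\delta .
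\]
Let $\Pi_t$ project onto the eigenvalues of $-\Delta$ in $[0,t]$. If $t>0$ is small enough in terms of $\delta$, then also $\|\Pi_t\Phi\|\le\delta\sqrt N$ with overwhelming probability. If $m>0$, all this holds for $\Phi_{N,m_N}$ too.
\end{lemma}
\begin{proof}
The covariances and $\bE\|\Pi_t\Phi\|^2/N$ are Riemann sums, controlled by the integrable function $1/\lambda$. The first bound is a union bound. The functions $\|\Phi\|/\sqrt N$, $\|\Pi_t\Phi\|/\sqrt N$ and $N^{-1}\sum f(\Phi(x))$ are $CN^{-1/2}$-Lipschitz, and the covariance operator is at most $Cn^2$. By Gaussian concentration, a deviation of fixed size has probability at most $2e^{-cn^{d-2}}$.
\end{proof}

Given such a field $\Phi$, we write $\cG=\{\|\Phi\|_\infty\le\log N,\ \|\Phi\|^2\le2C_dN\}$. Since $T(\varphi)\le CN$, the event $\cG^c$ contributes $o(1)$ to every expectation of $T(\varphi)$ below.

\begin{lemma}\label{lem:window}
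Let $m_N>0$ be bounded, let $h$ be deterministic, and let $X=\|h+\Phi_{N,m_N}\|^2$. If $\bE X=\theta N+o(1)$, then $\bP(\theta N-1\le X\le\theta N)\ge c(\Var X)^{-1/2}$ for large $N$.
\end{lemma}
\begin{proof}
In the Fourier basis, $X$ is a sum of independent multiples of variables $|y+\xi|^2$, and $\Var X\ge cN$. The density of $|y+\xi|^2$ is proportional to $e^{-x}I_0(2|y|\sqrt x)$. It is log-concave, by the product formula for the Bessel function $I_0$. Hence $X$ has a log-concave density. A log-concave density with variance $\sigma^2$ is at least $c/\sigma$ within distance $c\sigma$ of its mean \cite[Section 5]{LV}.
\end{proof}

\begin{thm}[Talagrand \cite{Ta}]\label{thm:T2}
Let $\gamma$ have density proportional to $e^{-Q}$, where $Q$ is a positive definite quadratic form in finitely many variables. For every probability measure $\mu$ there is a coupling $\varphi=\Phi+h$ with $\varphi\sim\mu$, $\Phi\sim\gamma$ and $\bE Q(h)\le\Ent(\mu\,|\,\gamma)$, where $\Ent$ denotes relative entropy.
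\end{thm}

If $d\mu$ is proportional to $e^f\mathbf1_E\,d\gamma$, then $\varphi\in E$ almost surely and the inequality reads
\begin{equation}\label{eq:T2}
\log\bE[e^{f(\Phi)};\,\Phi\in E]\le\bE[f(\varphi)-Q(h)].
\end{equation}

\section{Free energy landscape}\label{sec:land}

We use two results of Weinstein \cite{We}: the infimum $I(P)$ is attained whenever it is negative, and $I(P)<0$ for all $P>0$ when $p<p_*$. Write
\[
\frac{I(P)}P=\inf_{\|v\|=1}\Big(\|\nabla v\|^2-\frac{P^{q-1}}q\|v\|_p^p\Big).
\]
It follows that $I$ is locally Lipschitz, and that $I(P)/P$ is nonincreasing, strictly so where it is negative. Testing with spread-out functions and with $\delta_0$ gives
\begin{equation}\label{eq:Itest}
I(P)/P\le\min\{0,\ 2d-P^{q-1}/q\}.
\end{equation}
Since $W(b)\to\infty$ as $b\to0$, the set $\sM$ is nonempty and compact.

\begin{lemma}\label{lem:land}
\begin{enumerate}[(i)]
\item Let $a\in\sM$ with $a\le\rho$. If $\|u_k\|^2\to\nu a$ and $\cH(u_k)\to I(\nu a)$, then $\|u_k\|_p\to0$.
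\item Let $a\in\sM$ with $a>\rho$, and put $m=m(\theta(1-a))>0$. Then $I(\nu a)<0$. The infimum $I(\nu a)$ is attained at a positive, exponentially decaying function $u$ with
\begin{equation}\label{eq:EL}
(-\Delta+m)u=u^{p-1}.
\end{equation}
\item If $\nu>\nu_c$, then $\sM\subset(\rho,1)$. If $\nu\le\nu_c$, then $[0,\rho]\subset\sM$ and $I(\nu\rho)=0$. If $\nu<\nu_c$, then $\sM=[0,\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The case $a=0$ is clear, so let $a>0$. Suppose that $\|u_k\|_p\ge c$ along a subsequence. Testing with $\sqrt{1+t}\,u_k$ gives $I((1+t)\nu a)\le I(\nu a)-c't$ for $t>0$. Since $W'(\theta(1-a))=0$, we get $F((1+t)a)<F(a)$ for small $t$, a contradiction.

(ii) We have $W(\theta(1-a))>W(\theta)$ and $F(a)\le F(0)$, so $I(\nu a)<0$. Take a minimizer $u$, which we may replace by $|u|$. It minimizes $W(\theta-\theta\|u\|^2/\nu)+\frac\theta\nu\cH(u)$ on the open ball $\|u\|^2<\nu$, and this gives \eqref{eq:EL}. Positivity follows from $u=G_m*u^{p-1}$. Outside a finite set $(-\Delta+m/2)u\le0$, so the maximum principle gives the decay.

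(iii) The value $F(a)$ is continuous and nonincreasing in $\nu$, and $F(0)$ does not depend on $\nu$. So $0\in\sM$ exactly when $\nu\le\nu_c$, and $\nu_c<\infty$ by \eqref{eq:Itest}. On $[0,\rho]$ we have $F(a)=F(0)+\frac\theta\nu I(\nu a)$. By (i), $I(\nu a)=0$ at any minimizer in $[0,\rho]$. This proves the first two claims. If $a\in\sM\cap(\rho,1)$, then by (ii) any increase of $\nu$ makes $F(a)<F(0)$. Hence $\nu\ge\nu_c$.
\end{proof}

We also need to pass from the torus to $\bZ^d$. Let $u$ be a function on $\bT_n^d$ with $\|u\|\le C$. Let $Y$ be a union of $d$ coordinate hyperplanes, one in each direction. Then $u\mathbf1_{Y^c}$ can be viewed as a function on $\bZ^d$ with the same energy. As $\cH$ is Lipschitz on bounded subsets of $\ell^2$,
\begin{equation}\label{eq:cut}
\cH(u)\ge\cH(u\mathbf1_{Y^c})-C\|u\mathbf1_Y\|\ge I(\|u\|^2)-C'\|u\mathbf1_Y\| .
\end{equation}
By averaging, one can always choose $Y$ with $\|u\mathbf1_Y\|^2\le d\|u\|^2/n$.

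\section{Estimates on the partition function}\label{sec:Z}

For given $h$, we write $R(\phi)=T(h+\phi)-T(h)-DT(h)\phi$. This is a sum of nonnegative terms $R_x$, one for each site.

\subsection{Lower bounds}
\begin{prop}\label{prop:lower}
Let $a\in\sM$ with $a=0$ or $a>\rho$, and put $b=\theta(1-a)$. Then
\begin{equation}\label{eq:lower1}
\log Z\ge-NF_{\min}+(\sv(b)-o(1))s_N-C\log N .
\end{equation}
If $a>\rho$, then also
\begin{equation}\label{eq:lower2}
Z\ge\frac{cN}{\log N}\,e^{-NF_{\min}} .
\end{equation}
\end{prop}
\begin{proof}
If $a>\rho$, let $m_N=m(b)$. Let $h$ be $\sqrt\beta\,u$ restricted to $(-n/2,n/2]^d$, with $u$ from Lemma \ref{lem:land}(ii). If $a=0$, let $h=0$ and let $m_N>0$ solve $K_n(m_N)=\theta$. In both cases $m_N\to m(b)$, and $\Phi=\Phi_{N,m_N}$ satisfies $\bE\|h+\Phi\|^2=\theta N+o(1)$. Let
\[
\cE=\{\phi:\ \theta N-1\le\|h+\phi\|^2\le\theta N,\ \|\phi\|_\infty\le\log N\}.
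\]
The standard deviation of $\|h+\Phi\|^2$ is $O(\sqrt N)$ if $a>\rho$, and at most $\theta N$ if $a=0$. By Lemma \ref{lem:window} and a union bound, $\bP(\Phi\in\cE)$ is at least $c/\sqrt N$ in the first case and at least $c/N$ in the second.

Let $\varphi=h+\phi$ with $\phi\in\cE$. By \eqref{eq:EL} and the decay of $u$, the terms of $Q_{m_N}(\varphi)-T(\varphi)$ that are linear in $\phi$ add up to $o(1)$. Also $Q_{m_N}(h)-T(h)=m_N\theta aN+\beta I(\nu a)+o(1)$. Thus
\[
T(\varphi)-\|\nabla\varphi\|^2=m_NbN-\beta I(\nu a)-Q_{m_N}(\phi)+R(\phi)+O(1).
\]
By \eqref{eq:det}, $L_n(m_N)-m_Nb\le W(b)$. Therefore
\begin{equation}\label{eq:lower3}
Z(h+\cE)\ge c\,e^{-NF_{\min}}\,\bE[e^{R(\Phi)};\,\Phi\in\cE].
\end{equation}

Outside a set of $O(\log^{2d}N)$ sites, $h$ is smaller than any power of $1/N$. There $R_x\ge\kappa(|\phi(x)|^p-o(1))$ for $\phi\in\cE$. Write $\Phi=z+\Phi^\circ_{N,m_N}$. If $b<C_d$, then $z=o(1)$ with overwhelming probability. If $b\ge C_d$, then $h=0$. In that case Lemma \ref{lem:conc} gives $|z|^2=b-C_d+o(1)$ on $\cE$, outside an event of probability $O(N^{-2})$. Apply Lemma \ref{lem:conc} to $f=\min(|y+\cdot|,j)^p$, for $y$ in a fine finite net and $j$ large. It gives $R(\Phi)\ge(\sv(b)-o(1))s_N$ on $\cE$, outside an event of probability $O(N^{-2})$. This proves \eqref{eq:lower1}.

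Now let $a>\rho$. Since $R\ge0$, \eqref{eq:lower3} gives $Z(h+\cE)\ge cN^{-1/2}e^{-NF_{\min}}$. The function $u$ attains its maximum on a finite set, with a gap to its next value. So distinct translates of $h$ are at $\ell^\infty$ distance at least $c\sqrt N$, whatever their phases. Combine the $N$ translations with $\lfloor c\sqrt N/\log N\rfloor$ equally spaced phases. For small $c$, the resulting copies of $h$ are at mutual $\ell^\infty$ distance more than $2\log N$. The corresponding copies of $h+\cE$ are disjoint and have equal weight, which proves \eqref{eq:lower2}.
\end{proof}

\subsection{The mass carried by large values}
Fix $0<\eps<1/(10d)$, with $\eps<(4-p)/10$ if $p<4$. Put
\[
\tau=N^{1/2-\eps},\qquad \sa=\sa(\varphi)=\frac{\|(|\varphi|-\tau)_+\|^2}{\theta N}\in[0,1].
\]

\begin{prop}\label{prop:temper}
\begin{enumerate}[(i)]
\item $\dist(\sa,\sM)\to0$ in probability.
\item If $\nu\le\nu_c$ and $\delta_N\to0$, there is $\eta_N\to0$ with $\bP(\sa\le\rho+\delta_N,\ \|\varphi\|_\infty>\eta_N\sqrt N)\to0$.
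\item If $\sa\to a$ in probability for a constant $a\ge\rho$, then $\varphi$ converges locally to $\Phi_{m(\theta(1-a))}$.
\end{enumerate}
\end{prop}
\begin{proof}
Say that events $E_N$ are \emph{localized at $a$} if $\bP(E_N)\ge1/N$ and $\sa\to a$ uniformly on $E_N$. Take such events, put $b=\theta(1-a)$, and fix $m>0$. Condition $\varphi$ on $E_N$, and couple it with $\Phi=\Phi_{N,m}$ as in \eqref{eq:T2}, using $f=T+m\|\cdot\|^2$. This gives
\[
\log Z(E_N)\le-NL_n(m)+m\theta N+\bE[T(\varphi)-Q_m(h)].
\]
Let $g=\beta^{-1/2}(|h|-\tau)_+$. Then $Q_m(h)\ge\beta Q_m(g)+m\||h|\wedge\tau\|^2$.

On $\cG$, the functions $\sqrt\beta\,g$ and $(|\varphi|-\tau)_+$ are supported on $O(N^{2\eps})$ sites and differ by at most $\log N$. Also $\||\varphi|\wedge\tau\|_p^p\le\tau^{p-2}\theta N=o(N^q)$. So, uniformly on $\cG$,
\[
\|g\|^2=\nu a+o(1),\qquad \beta^{-1/2}\|\varphi\|_p\le\|g\|_p+o(1).
\]
By \eqref{eq:lower1}, $\log Z(E_N)\ge-NF_{\min}-o(N)$. Combining these bounds,
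\begin{equation}\label{eq:master}
L(m)-mb+\frac\theta\nu\,\bE[\cH(g);\cG]+\frac mN\,\bE\big[\||h|\wedge\tau\|^2;\cG\big]\le F_{\min}+o(1).
\end{equation}
By \eqref{eq:cut}, $\cH(g)\ge I(\nu a)-o(1)$ on $\cG$. Taking the supremum over $m$ shows that $a<1$ and $a\in\sM$.

Any events with probability bounded below contain localized events along a subsequence: split $[0,1]$ into intervals of length about $1/\log N$ and keep the likeliest. This proves (i).

For (ii) it suffices to treat a fixed $\eta>0$ in place of $\eta_N$. If the claim fails, we obtain events localized at some $a\le\rho$ on which $\|\varphi\|_\infty>\eta\sqrt N$. Then $\|g\|_p\ge c$ on $\cG$. Lemma \ref{lem:land}(i) and \eqref{eq:cut} give $\cH(g)\ge I(\nu a)+c'$ on $\cG$, with $c'$ independent of $m$. Now \eqref{eq:master} yields $F(a)<F_{\min}$, a contradiction.

For (iii), take $E_N=\{|\sa-a|\le\delta_N\}$, with $\delta_N\to0$ so slowly that $\bP(E_N)\to1$. Here $b\le C_d$, and \eqref{eq:master} gives
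\[
\limsup_N\frac1N\,\bE\||h|\wedge1\|^2\le\frac{W(b)-L(m)+mb}m .
\]
If $b<C_d$, the right side vanishes at $m=m(b)$. If $b=C_d$, it tends to $0$ as $m\downarrow0$. Let $\mathfrak f$ be a bounded Lipschitz function of finitely many sites. Both laws are translation invariant, so averaging over translations gives
\[
|\bE\mathfrak f(\varphi)-\bE\mathfrak f(\Phi)|\le\frac CN\,\bE\sum_x|h(x)|\wedge1 .
\]
This proves (iii), since $\Phi_m\to\Phi_0$ locally as $m\downarrow0$.
\end{proof}

\subsection{An upper bound for $p<4$}
\begin{prop}\label{prop:upper}
Let $p<4$ and $a\in(\rho,1)$. Then
\[
\log Z(\sa\ge a)\le-NF_{\min}+\big(\sv(\theta(1-a))+o(1)\big)s_N .
\]
\end{prop}
\begin{proof}
Let $A=\{|\varphi|>\tau\}$ and $f=\varphi|_A$. Then $|A|\le\theta N^{2\eps}$, and $\theta aN\le\|f\|^2<\theta N$ up to a null set. Summing over $A$ and integrating over $f$ costs a factor $e^{O(N^{2\eps}\log N)}=e^{o(s_N)}$. So it suffices to bound, uniformly in $A$ and $f$,
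\[
Z_{A,f}=\pi^{-|A^c|}\int_{\cC}e^{T(\varphi)-\|\nabla\varphi\|^2}\mathbf1_{\|\varphi\|^2\le\theta N}\,d\varphi|_{A^c},\qquad \cC=\{\varphi|_A=f,\ |\varphi|\le\tau\text{ on }A^c\}.
\]

\emph{Choice of the mass.} On the convex set $\cC$, the Hessian of $T$ is at most $\eps_N=p^2\kappa\tau^{p-2}$, which tends to $0$. So for $m\ge m_0=m(\theta(1-a))>0$ the function $S_m=Q_m-T$ has a unique minimizer $h$ on $\cC$. It is continuous in $m$. The quantity $\|h\|^2+NK(m)$ is at least $\theta N$ at $m_0$, and tends to $\|f\|^2$ as $m\to\infty$. Choose $m$ so that it equals $\theta N$. Then $\|h\|^2=\theta a'N$ and $K(m)=\theta(1-a')$ for some $a'\in[a,1)$.

\emph{Energy of $h$.} For $x\notin A$, shrinking $h(x)$ towards $0$ is an admissible variation. It gives $(2d+m_0/2)|h(x)|\le\sum_{y\sim x}|h(y)|$. Hence $|h(x)|\le C\sqrt N e^{-c\dist(x,A)}$. In \eqref{eq:cut} we can choose $Y$ at distance at least $n/(3|A|)\ge N^c$ from $A$. Therefore
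\[
S_m(h)\ge m\theta a'N+\beta I(\nu a')-o(1).
\]

\emph{Fluctuations.} For $h+\phi\in\cC$, minimality gives $S_m(h+\phi)\ge S_m(h)+Q_m(\phi)-R(\phi)$. We always have $R_x\le\eps_N|\phi(x)|^2$. If $\dist(x,A)>\log^2N$, we also have $R_x\le\kappa|\phi(x)|^p+N^{-2}$. Let $\chi_x(r)=\min(\eps_Nr^2,\kappa r^p)$ at such sites, and $\chi_x(r)=\eps_Nr^2$ at the others. Then $R\le1+\tilde R$, where $\tilde R(\phi)=\sum_x\chi_x(|\phi(x)|)$.

Let $\Phi^A$ be the GFF of mass $m$ that vanishes on $A$. By the inequalities of Fischer and Hadamard, $\det(-\Delta+m)$ is at most $(2d+m)^{|A|}$ times its principal minor on $A^c$. With \eqref{eq:det} we obtain
\[
\log Z_{A,f}\le-NF(a')+|A|\log(2d+m)+\log\bE e^{\tilde R(\Phi^A)}+O(1).
\]
Since $W(K(m))\ge\log m-1$, we have $F(a')\ge\max(F_{\min},\log m-C)$. So the first two terms add up to at most $-NF_{\min}+O(|A|)$.

Each $\chi_x$ is increasing, and $\chi_x(tr)\le t^p\chi_x(r)$ for $t\ge1$. Hence, for fixed $\delta>0$ and large $N$,
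\[
\tilde R(\phi+\phi')\le(1+\delta)^p\tilde R(\phi)+C_\delta\eps_N\|\phi'\|^2\le(1+\delta)^p\tilde R(\phi)+Q_m(\phi').
\]
By \eqref{eq:T2}, $\log\bE e^{\tilde R(\Phi^A)}\le(1+\delta)^p\,\bE\tilde R(\Phi^A)$. Finally, $\bE|\Phi^A(x)|^2\le K_n(m_0)=\theta(1-a)+o(1)$, so
\[
\bE\tilde R(\Phi^A)\le\big(\sv(\theta(1-a))+o(1)\big)s_N+O(|A|\log^{2d}N).
\]
The last term is $o(s_N)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Fields without a soliton}
Let $\eta_N\to0$ with $\eta_N\ge N^{-1/4}$, and put
\[
\cD_N=\{\|\varphi\|_\infty\le\eta_N\sqrt N,\ \|\varphi\|^2\le\theta N\}.
\]
The Sobolev inequality on $\bT_n^d$ and H\"older's inequality give $\|h\|_{p_*}^{p_*}\le C\|h\|^{4/d}(\|\nabla h\|^2+n^{-2}\|h\|^2)$. So for $p\ge p_*$ and $\|h\|^2\le CN$,
\begin{equation}\label{eq:GN}
T(h)\le C\big(\|h\|_\infty/\sqrt N\big)^{p-p_*}\big(\|\nabla h\|^2+n^{-2}\|h\|^2\big).
\end{equation}
If $h$ has zero average, the last factor is at most $C\|\nabla h\|^2$ by the Poincar\'e inequality.

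\begin{lemma}\label{lem:UI}
Let $p\ge4$. Let $\Phi=\Phi^\circ_{N,0}$, or $\Phi=\Phi_{N,m}$ with $m>0$ fixed. Then $\bE[e^{2T(z+\Phi)};\,z+\Phi\in\cD_N]\le C$, uniformly in $|z|^2\le\theta$. Consequently $Z(\cD_N)\le CN^{1-2/d}e^{-NW(\theta)}$.
\end{lemma}
\begin{proof}
Let $Q$ be the quadratic form of $\Phi$. By \eqref{eq:T2}, the logarithm of the expectation is at most $\bE[2T(z+\Phi+h)-Q(h)]$, for a coupling with $z+\Phi+h\in\cD_N$. Since $p>p_*$, \eqref{eq:GN} gives $T(h)\le o(1)Q(h)$ on $\cG$. So the bound is at most $2^p\,\bE T(z+\Phi)+o(1)\le Cs_N+o(1)\le C$.

If $\theta\ge C_d$, the estimate on $Z(\cD_N)$ now follows from \eqref{eq:zero} and \eqref{eq:cjk}. If $\theta<C_d$, take $m=m(\theta)$ and use $Z(\cD_N)\le e^{m\theta N-NL_n(m)}\,\bE[e^{T(\Phi)};\Phi\in\cD_N]$ with \eqref{eq:det}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Selection of the phase: items a.\ and c.}
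We claim that, in probability,
\begin{equation}\label{eq:select}
(\sa-\rho)_+\to0\ \text{ in the dispersive case},\qquad \sa\to a_*\ \text{ in the solitonic case}.
\end{equation}
Items a.\ and c.\ then follow from Proposition \ref{prop:temper}(iii).

Let $p<4$ and $a_0=\min\sM$. By Lemma \ref{lem:land}(iii), $a_0=0$ if $\nu\le\nu_c$, and $a_0=a_*>\rho$ otherwise. For $a\in(\max(a_0,\rho),1)$, Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
\log\bP(\sa\ge a)\le-\big(\sv(\theta(1-a_0))-\sv(\theta(1-a))-o(1)\big)s_N+C\log N\to-\infty .
\]
With Proposition \ref{prop:temper}(i), this proves \eqref{eq:select}.

Let $p\ge4$. By Lemma \ref{lem:land}(iii) and Theorem \ref{thm:unique}, $\sM=[0,\rho]$ for $\nu<\nu_c$ and $\sM=\{a_*\}$ for $\nu>\nu_c$. In these cases Proposition \ref{prop:temper}(i) suffices. At $\nu=\nu_c$ we have $\sM=[0,\rho]\cup\{a_*\}$ and $F_{\min}=W(\theta)$. By Proposition \ref{prop:temper}(i) and (ii), there are $\delta_N,\eta_N\to0$ such that, with probability tending to one, either $|\sa-a_*|\le\delta_N$ or $\varphi\in\cD_N$. Lemma \ref{lem:UI} and \eqref{eq:lower2} give $\bP(\cD_N)\le CN^{-2/d}\log N\to0$. This proves \eqref{eq:select}.

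\subsection{The condensate: item b.}
Let $(\theta,\nu)$ be dispersive with $\theta>C_d$, and put $s_*=\theta-C_d=\theta\rho$. By Lemma \ref{lem:land}(iii), $I(\nu\rho)=0$. Hence $p\ge p_*$, and \eqref{eq:Itest} gives
\begin{equation}\label{eq:sub}
(\nu\rho)^{q-1}/q\le2d .
\end{equation}
By \eqref{eq:select} and Proposition \ref{prop:temper}(ii), $\bP(\cD_N)\to1$ for a suitable $\eta_N$. So we may condition $\varphi$ on $\cD_N$. Let $\pi_N$ be the law of $z+\Phi$, where $z$ is uniform on $\{|z|^2\le\theta\}$ and independent of $\Phi=\Phi^\circ_{N,0}$. By \eqref{eq:zero}, the conditioned law $\mu$ satisfies
\begin{equation}\label{eq:dens}
\frac{d\mu}{d\pi_N}=\frac{\theta N}{D_nZ(\cD_N)}\,e^T\mathbf1_{\cD_N}.
\end{equation}

\emph{The case $p\ge4$.} Under $\pi_N$, Lemma \ref{lem:conc} shows that $\mathbf1_{\cD_N}-\mathbf1_{|z|^2\le s_*}\to0$ in probability. After a truncation, it also shows that $T-s_NV(|z|^2)\to0$ in probability. By Lemma \ref{lem:UI}, $e^T\mathbf1_{\cD_N}$ is bounded in $L^2(\pi_N)$. So $\mu$ is within $o(1)$, in total variation, of the law under which $z$ and $\Phi$ are independent and $z$ has density proportional to $e^{s_NV(|z|^2)}\mathbf1_{|z|^2\le s_*}$. For $p>4$ we have $s_N\to0$. For $p=4$ we have $s_N=\nu/(2\theta)$ and $V(s)=s^2+4C_ds+2C_d^2$. Setting $U=z/\sqrt\theta$ gives the claim.

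\emph{The case $p_*\le p<4$.} Let $z$ be the average of $\varphi\sim\mu$. Apply Theorem \ref{thm:T2} conditionally on $z$. We get a coupling $\varphi=z+\Phi+h$ in which $\Phi$ is independent of $z$, $h$ has zero average, and $\bE\|\nabla h\|^2\le\Ent(\mu\,|\,\pi_N)$. Here $F_{\min}=L(0)$. So \eqref{eq:dens}, \eqref{eq:cjk} and \eqref{eq:lower1} with $a=0$ yield
\begin{equation}\label{eq:star}
\bE\|\nabla h\|^2\le\bE T(\varphi)-(V(s_*)-o(1))s_N .
\end{equation}
We claim that
\begin{equation}\label{eq:small}
\bE\|\nabla h\|^2=o(N/n^2),\qquad \bE[T(h);\cG]=o(s_N).
\end{equation}
If $p>p_*$, then \eqref{eq:GN} gives $T(h)\le o(1)\|\nabla h\|^2$ on $\cG$. So \eqref{eq:star} gives $\bE\|\nabla h\|^2=O(s_N)$, and \eqref{eq:small} follows because $s_N=o(N/n^2)$. If $p=p_*$, then $s_N\asymp N/n^2$. Lemma \ref{lem:crit} below, with $g=z+h$, turns \eqref{eq:star} into $\bE\|\nabla h\|^2=o(s_N)$. Then \eqref{eq:GN} again gives \eqref{eq:small}.

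By the Poincar\'e inequality, $\bE\|h\|^2=o(N)$. Since $N|z|^2+\|\Phi+h\|^2\le\theta N$, we get $(|z|^2-s_*)_+\to0$ in probability. On the other hand, \eqref{eq:star} and \eqref{eq:small} give, for every $\delta>0$,
\[
(V(s_*)-o(1))s_N\le(1+\delta)\,\bE T(z+\Phi)+o(s_N)=\big((1+\delta)\,\bE V(|z|^2)+o(1)\big)s_N .
\]
As $V$ is strictly increasing, $|z|^2\to s_*$ in probability. The law of $z$ is rotation invariant, so $z/\sqrt\theta$ converges to the uniform law on the circle $|U|^2=\rho$. Averaging over translations, as in Proposition \ref{prop:temper}(iii), shows that $\varphi$ and $z+\Phi$ have the same local limit. This proves item b., subject to Lemma \ref{lem:crit}.

\subsection{The mass-critical power $p=p_*$}
Exner, Harrell and Loss \cite{EHL} (see also \cite[(9)]{DELL}) proved that a smooth positive function $f$ on $\bR/\bZ$ satisfies
\begin{equation}\label{eq:EHL}
\int f^2\le\Big(\int f^{-2}\Big)^{-1}+\frac1{\pi^2}\int(f')^2 .
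\end{equation}
We extend this to higher dimensions by the conditioning argument familiar from logarithmic Sobolev inequalities.

\begin{lemma}\label{lem:torus}
If $u\in H^1(\bR^d/\bZ^d)$ and $\int|u|^2=1$, then $\int|u|^{2+4/d}\le1+\frac4{\pi^2d}\int|\nabla u|^2$.
\end{lemma}
\begin{proof}
We may assume that $u$ is smooth and positive. For $d=1$, put $y=\int_0^xu^2$ and $f(y)=u(x)^2$. Then $\int f^2=\int u^6$, $\int(f')^2=4\int(u')^2$ and $\int f^{-2}\ge(\int f^{-1})^2=1$. So \eqref{eq:EHL} gives the claim.

In general, let $\varrho^{(i)}$ be the marginal of $u^2$ on the first $i$ coordinates, with $\varrho^{(0)}=1$. Let $\varrho_i=\varrho^{(i)}/\varrho^{(i-1)}$, so that $u^2=\prod_i\varrho_i$. By the inequality of arithmetic and geometric means and the case $d=1$,
\[
\int u^{2+4/d}\le\frac1d\sum_i\int u^2\varrho_i^2=\frac1d\sum_i\int\varrho^{(i-1)}\varrho_i^3\le1+\frac4{\pi^2d}\sum_i\int\big|\partial_i\sqrt{\varrho^{(i)}}\big|^2 .
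\]
By Cauchy--Schwarz, the last integral is at most $\int|\partial_iu|^2$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $p=p_*$ and $\theta>C_d$, and assume \eqref{eq:sub}. In any coupling with $\Phi=\Phi^\circ_{N,0}$ and $\varphi=\Phi+g\in\cD_N$,
\[
\bE T(\varphi)\le(V(s_*)+o(1))s_N+0.9\,\bE\|\nabla g\|^2 .
\]
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. We prove a pathwise bound. On $\cD_N$ we have $T(\varphi)\le t_N$ for a deterministic $t_N=o(N)$. So we may assume that $\|\nabla g\|^2\le2t_N$, and we may discard the exceptional events of Lemma \ref{lem:conc}. With $t$ as in that lemma,
\[
|\la\Phi,g\ra|\le\|\Pi_t\Phi\|\,\|g\|+t^{-1/2}\|\Phi\|\,\|\nabla g\|\le C\delta N .
\]
Hence $\|g\|^2\le(s_*+C\delta)N$.

\emph{Averaging over $\Phi$.} Partition the torus into boxes $B$ with sides between $\ell$ and $2\ell$. For $y\in\bC$ let
\[
\Theta(y)=V(|y|^2)^{1/p},\qquad \Theta_B(y)=\Big(\frac1{|B|}\sum_{x\in B}|\Phi(x)+y|^p\Big)^{1/p},\qquad Y_B=\sup_y\big(\Theta_B(y)-(1+\delta)\Theta(y)\big)_+ .
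\]
Both $\Theta$ and $\Theta_B$ are $1$-Lipschitz, and $\Theta(y)\ge\max(|y|,\Theta(0))$. So $Y_B\le\max_i|\Theta_B(y_i)-\Theta(y_i)|$, where $\{y_i\}\ni0$ is a finite $\frac12\delta\Theta(0)$-net of the disc of radius $\Theta(0)/\delta$. The field $\Phi$ converges locally to the ergodic field $\Phi_0$, with bounded moments. By the mean ergodic theorem, $\limsup_N\max_B\bE Y_B^p\to0$ as $\ell\to\infty$. We view $Y$ as a function on the torus, constant on each box.

Let $\tilde g$ be the multilinear interpolation of $g$ on $\bR^d/n\bZ^d$. By Jensen's inequality, $\|\tilde g\|_{L^2}\le\|g\|$ and $\|\nabla\tilde g\|_{L^2}\le\|\nabla g\|$. Identify each site $x$ with the cube $x+[0,1)^d$. On each box let $\bar g$ equal the value of $g$ at a corner. Then $\|g-\bar g\|_p+\|\tilde g-\bar g\|_{L^p}\le C_\ell\|\nabla g\|$. By Minkowski's inequality,
\[
\|\varphi\|_p\le(1+\delta)\|\Theta(\tilde g)\|_{L^p}+\|Y\|_p+C_\ell\|\nabla g\| .
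\]
Since $\kappa\|\nabla g\|^p\le C(t_N/N)^{q-1}\|\nabla g\|^2$, this gives
\begin{equation}\label{eq:avg}
T(\varphi)\le(1+C\delta)\,\kappa\int V(|\tilde g|^2)+C_\delta\kappa\|Y\|_p^p+o(1)\|\nabla g\|^2 .
\end{equation}

\emph{The macroscopic inequality.} We check that $s^q-V(s)$ is convex. As $1<q<2$, we have $s^q=c_q\int_0^\infty(e^{-ts}-1+ts)t^{-1-q}dt$ with $c_q>0$. Put $t'=t/(1+C_dt)\le t$. Then $\bE e^{-t|\sqrt s+\sqrt{C_d}\xi|^2}=e^{-t's}/(1+C_dt)$, so
\[
V''(s)=c_q\int_0^{1/C_d}\frac{t^{1-q}}{1+C_dt}\,e^{-t's}\,dt'\le c_q\int_0^\infty(t')^{1-q}e^{-t's}\,dt'=(s^q)''.
\]
Let $r=N^{-1}\int|\tilde g|^2\le\theta\rho+C\delta$. Jensen's inequality, and then Lemma \ref{lem:torus} after rescaling, give
\[
\kappa\int V(|\tilde g|^2)-s_NV(r)\le\kappa\int|\tilde g|^p-s_Nr^q\le\frac4{\pi^2d}\,\kappa n^2r^{q-1}\|\nabla g\|^2 .
\]
By \eqref{eq:sub}, $\kappa n^2r^{q-1}=(\nu r/\theta)^{q-1}/q\le2d+C\delta$. Since $8/\pi^2<0.9$, for small $\delta$ and large $N$ the bound \eqref{eq:avg} becomes
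\[
T(\varphi)\le(V(s_*)+C\delta)s_N+C_\delta\kappa\|Y\|_p^p+0.9\,\|\nabla g\|^2 .
\]
Take expectations. Then let $N\to\infty$, $\ell\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

In this section $q\ge2$. Let $a\in\sM\cap(\rho,1)$ and $P=\nu a$. Take $m$ and $u$ from Lemma \ref{lem:land}(ii), with $u$ translated so that its maximum is at $0$. Put
\[
K=K(m)=\theta(1-a),\quad \zeta=m+2d,\quad \sigma=\frac{2d}\zeta,\quad t=\frac{\|\nabla u\|^2}P,\quad \Lambda=u(0)^{p-2}.
\]
Let $w=u/u(0)$ and $g=G_m/K$, both restricted to $\bZ^d\setminus\{0\}$. Put $\omega=\|w\|^2$ and $w_*=\max w$. By \eqref{eq:EL}, $\|u\|_p^p=(t+m)P$. Therefore
\begin{equation}\label{eq:neg}
0<-\frac{I(P)}P=m-\Big(1-\frac1q\Big)(t+m),\qquad K(t+m)\ge\frac1{1+\omega},
\end{equation}
where the second inequality is the bound $u(0)^2\le KQ_m(u)$.

Let $f_{2j}$ be the probability that simple random walk first returns to $0$ at time $2j$. Set
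\[
\sr=\sum_{j\ge1}f_{2j}\sigma^{2j},\qquad \sn=\sum_{j\ge1}(2j-1)f_{2j}\sigma^{2j},\qquad \eta=\sr/\sigma .
\]
The value $g(y)$ is the expectation of $\sigma$ raised to the hitting time of $0$ from $y$. So $g\le\eta$, and $g$ is decreasing in $m$. Also $\zeta K=1/(1-\sr)$ and $\|g\|^2=-K'(m)/K^2-1=\sn$.

The probability of being at $0$ at time $2j$ is $\int(d^{-1}\sum_i\cos2\pi k_i)^{2j}dk$. It decreases in $j$, and by Jensen's inequality it is largest for $d=3$. Hence $f_{2j}\le1860/6^6<1/25$ for $j\ge3$. For the same reason $\gamma:=2dC_d-1\le0.517$, by Watson's value $6C_3=1.5163\ldots$ \cite{Wa}. Finally, $f_2=1/2d\le1/6$ and $f_4=(4d-3)/8d^3\le1/24$. Thus
\begin{equation}\label{eq:series}
\sr\le\frac{\sigma^2}6+\frac{\sigma^4}{24}+\frac{\sigma^6}{25(1-\sigma^2)},\qquad
\sn\le\frac{\sigma^2}6+\frac{\sigma^4}8+\frac{\sigma^6(5-3\sigma^2)}{25(1-\sigma^2)^2}.
\end{equation}

\subsection{The soliton is close to a single site}
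\begin{lemma}\label{lem:apriori}
We have $\sigma\le0.59$, $q\sigma\le1.155$, $w_*\le0.116$, $\sr\le0.189\sigma^2$ and $\omega\le0.274\sigma^2$.
\end{lemma}
\begin{proof}
\emph{A first bound.} Let $v=u/\sqrt P$ and $X=\|v\|_p^p\le1$. By \eqref{eq:Itest}, $t-XP^{q-1}/q\le X(2d-P^{q-1}/q)$. So $t\le2dX\le2d\|v\|_4^4$. Since $2dG_0\le\delta_0+\gamma$, Cauchy--Schwarz gives
\[
\|v\|_4^8\le t\,\la v^3,G_0*v^3\ra\le\frac t{2d}\big(\|v\|_6^6+\gamma\|v\|_3^6\big)\le\|v\|_4^8\,\big(v(0)^2+\gamma\big).
\]
Hence $v(0)^2\ge0.483$, and so $\omega\le1.071$. Also $t\ge v(0)^2/C_d\ge0.318\cdot2d$. By \eqref{eq:neg}, $m>(q-1)t$. Therefore $\sigma\le(1+0.318(q-1))^{-1}$, which gives $\sigma\le0.76$ and $q\sigma\le3.2$.

\emph{Three inequalities.} Evaluating $u=G_m*u^{p-1}$ at $0$ gives
\begin{equation}\label{eq:at0}
K\Lambda\big(1+\la g,w^{p-1}\ra\big)=1 .
\end{equation}
In particular $\Lambda\le1/K\le\zeta$. Extending $w$ by $w(0)=0$, we have $w=K\Lambda g+\Lambda G_m*w^{p-1}$ away from $0$. Since $G_m/K\le(1-\eta)\delta_0+\eta$ and $\sum w^{p-1}\le w_*\omega$, it follows that
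\[
w_*\le\eta+w_*\big((1-\eta)K\Lambda w_*^{p-2}+\eta\omega\big).
\]
The term $(1-\eta)K\Lambda w_*^{p-2}$ is at most $w_*^2$. We show that it is also at most $1/3$. As $u$ is a constrained minimizer, $Q_m(f)\ge(p-1)\sum u^{p-2}f^2$ for real $f\perp u$. Let $w(y)=w_*$. Choose a nonzero $f\perp u$ in the span of $G_m$ and $G_m(\cdot-y)$. The matrix of $G_m$ on $\{0,y\}$ has smallest eigenvalue at least $K(1-\eta)$. Hence $K(1-\eta)Q_m(f)\le f(0)^2+f(y)^2$, and so $(p-1)(1-\eta)K\Lambda w_*^{p-2}\le1$.

This proves the first inequality below:
\begin{equation}\label{eq:boot}
w_*\le\frac\eta{1-\eta\omega-\min(\frac13,w_*^2)},\qquad
\omega\le\frac{\sn}{\big(1-\frac{w_*^2}{1-\sigma}\big)^2},\qquad
1-\sigma\ge\Big(1-\frac1q\Big)\frac{1-\sr}{1+\omega}.
\end{equation}
The second follows from $\|w\|\le\|g\|+(\Lambda/m)w_*^2\|w\|$ and $\Lambda/m\le1/(1-\sigma)$, provided that $w_*^2<1-\sigma$. The third follows from \eqref{eq:neg}.

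\emph{Iteration.} Start from $\sigma\le0.76$ and $\omega\le1.071$. By \eqref{eq:series}, $\eta\le0.169$. Three applications of the first inequality in \eqref{eq:boot} give $w_*\le0.35$, then $0.25$, then $0.224$. We continue with the following table of upper bounds.
\begin{center}
\begin{tabular}{cccccc}\toprule
$\sigma$&$\sr$&$\eta$&$\sn$&$w_*$&$\omega$\\\midrule
0.76&0.1285&0.169&0.280&0.224&0.450\\
0.70&0.1010&0.145&0.176&0.164&0.213\\
0.63&0.0770&0.123&0.113&0.130&0.125\\
0.59&0.0657&0.112&0.089&0.116&0.096\\\bottomrule
\end{tabular}
\end{center}
In each row, $\sr$, $\eta$ and $\sn$ come from \eqref{eq:series}. From the second row on, $w_*$ comes from the first inequality in \eqref{eq:boot}, with $w_*$ and $\omega$ taken from the previous row. Then $\omega$ comes from the second inequality. The next $\sigma$ comes from the third, with $1-1/q\ge1/2$.

The bounds \eqref{eq:series} remain increasing in $\sigma$ after division by $\sigma^2$. So the last row and the second inequality in \eqref{eq:boot} give $\sr\le0.189\sigma^2$ and $\omega\le0.274\sigma^2$. The third inequality now gives
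\[
q\sigma\le1+0.463(q-1)\sigma^2\le1+0.463(q\sigma)^2/4 .
\]
Since $q\sigma\le3.2$, we conclude that $q\sigma\le1.155$.
\end{proof}

\subsection{The soliton carries most of the mass}
\begin{lemma}\label{lem:large}
The ratio $\chi=(1-a)/a$ satisfies $\chi<\frac1{2(q-1)}$.
\end{lemma}
\begin{proof}
The inequality $F(a)\le F(0)$ says that the average of $m(b)$ over $b\in[K,\theta]$ is at most $-I(P)/P$. By Jensen's inequality, $m(b)+2d\ge\max(1/b,2d)$. Substitute $b=Ky$ and use \eqref{eq:neg}. We find that the average of $\max(1/y,2dK)$ over $y\in[1,1+1/\chi]$ is at most
\begin{equation}\label{eq:avgup}
\zeta K-\Big(1-\frac1q\Big)\frac1{1+\omega}\le\frac1q+\frac{\sr}{1-\sr}+\Big(1-\frac1q\Big)\omega .
\end{equation}

Suppose that $\chi\ge\frac1{2(q-1)}$. The integrand is nonincreasing, so its average is at least its average over $[1,2q-1]$. It is convex, so this is at least its average over the concentric subinterval $[q/2,3q/2]$. The latter equals $J(k)/q$, where
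\[
J(k)=\int_{1/2}^{3/2}\max(1/y,k)\,dy,\qquad k=2dKq=\frac{q\sigma}{1-\sr}\le1.3 .
\]
Splitting the integral at $y=\frac32$, $\frac54$ or $1$ bounds $J(k)$ below by $\log3$, by $\log\frac52+\frac k4$ and by $\log2+\frac k2$. These three affine functions exceed $1+k^2/6$ on $[0,0.6]$, $[0.6,0.9]$ and $[0.9,1.3]$ respectively, as one checks at the endpoints. So $J(k)\ge1+k^2/6$. Comparing with \eqref{eq:avgup} and multiplying by $(1-\sr)^2$, we get
\[
\frac{q\sigma^2}6\le\sr+\Big(1-\frac1q\Big)\omega\le\frac q2\,\sr+\frac q4\,\omega .
\]
By Lemma \ref{lem:apriori}, this means $\sigma^2\le3\sr+\frac32\omega\le0.978\,\sigma^2$, a contradiction.
\end{proof}

\subsection{Comparison of two minimizers}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{Existence.} For $\nu>\nu_c$ this is Lemma \ref{lem:land}(iii). For $\nu=\nu_c$, take $\nu_k\downarrow\nu_c$ and $a_k\in\sM(\theta,\nu_k)$. Any limit point $a$ of $(a_k)$ lies in $\sM(\theta,\nu_c)$. By Lemmas \ref{lem:apriori} and \ref{lem:large}, both $m(\theta(1-a_k))$ and $a_k$ are bounded away from $0$. Hence $a>\rho$.

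\emph{Uniqueness.} Suppose that $a_1<a_2$ both lie in $\sM\cap(\rho,1)$, and index all quantities accordingly. Then $\zeta_1<\zeta_2$ and $\delta:=1-K_2/K_1\in(0,1)$. Lemma \ref{lem:large} gives
\begin{equation}\label{eq:slope}
\frac{P_2}{P_1}=\frac{\theta-K_2}{\theta-K_1}=1+\chi_1\delta<1+\frac\delta{2(q-1)} .
\end{equation}
We derive the opposite inequality from \eqref{eq:EL}.

Let $\mathsf A$ be the adjacency operator of $\bZ^d\setminus\{0\}$, and let $\mathbf e$ be the indicator of the neighbours of $0$. Then \eqref{eq:EL} reads
\[
(\zeta-\mathsf A)w=\mathbf e+\Lambda w^{p-1},\qquad \Lambda=\zeta-\la\mathbf e,w\ra .
\]
Put $D_\zeta=\zeta_2-\zeta_1$ and $D_\Lambda=\Lambda_2-\Lambda_1$. Subtracting the two equations gives
\begin{equation}\label{eq:diff}
(\zeta_2-\mathsf A-\mathsf V)(w_1-w_2)=D_\zeta w_1-D_\Lambda w_1^{p-1},
\end{equation}
where, by the mean value theorem, $0\le\mathsf V\le(p-1)(0.116)^{p-2}\Lambda_2\le0.041\zeta_2$. Also $\|\mathsf A\|\le0.59\zeta_2$. By the Neumann series, the inverse of the operator in \eqref{eq:diff} preserves positivity and has norm at most $1/(0.369\zeta_2)$.

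We have $\|w_1\|\le0.31$, $w_1^{p-2}\le0.014$ and $\|\mathbf e\|/\zeta_2\le0.59/\sqrt6$. Hence
\[
|D_\Lambda-D_\zeta|=|\la\mathbf e,w_1-w_2\ra|\le\tfrac14\big(D_\zeta+0.014|D_\Lambda|\big).
\]
So $0<D_\Lambda<2D_\zeta$, and the right side of \eqref{eq:diff} lies between $0$ and $D_\zeta w_1$. It follows that $w_1\ge w_2$ and
\[
\omega_1-\omega_2\le2\|w_1\|\,\|w_1-w_2\|\le B\,\frac{D_\zeta}{\zeta_2},\qquad B:=\frac{2\omega_1}{0.369}.
\]
Since $\zeta K=1/(1-\sr)$ is decreasing in $\zeta$, we have $D_\zeta/\zeta_2\le\delta$. By Lemma \ref{lem:apriori},
\[
(q-1)B\le\frac{2\cdot0.274}{0.369}\cdot\frac{(q\sigma_1)^2}4<\frac12 .
\]
Thus $(1+\omega_2)/(1+\omega_1)\ge1-B\delta\ge(1-\delta)^B$. Next, $g_2\le g_1$ and $w_2\le w_1$, so \eqref{eq:at0} gives $\Lambda_2/\Lambda_1\ge K_1/K_2=(1-\delta)^{-1}$. Finally, $P=\Lambda^{1/(q-1)}(1+\omega)$. Therefore
\[
\frac{P_2}{P_1}\ge(1-\delta)^{B-\frac1{q-1}}\ge(1-\delta)^{-\frac1{2(q-1)}}\ge1+\frac\delta{2(q-1)} .
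\]
This contradicts \eqref{eq:slope}.
\end{proof}

\section{Future work and open questions}
\begin{enumerate}
\item \textbf{Minimizers for $p<4$.} We have not decided whether $\sM\cap(\rho,1)$ can contain two points when $p<4$. Theorem \ref{thm:main} holds in either case.
\item \textbf{Dimensions one and two.} The constants in Section \ref{sec:unique} use $d\ge3$. Can two solitonic minimizers coexist for $d\le2$ and $p\ge4$, and produce a true mixture?
\item \textbf{Fluctuations near the soliton.} The local limit does not see the soliton. The question in \cite{KR} about the fluctuations in its vicinity is not addressed here.
\end{enumerate}

\end{document}
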